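\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ma}{\F_q^{k\times m}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title{\textbf{Optimal Linear Covering Codes in the Rank Metric}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the least dimension of a linear code of $k\times m$ matrices over $\F_q$, $k\le m$, with covering radius at most $r$ in the rank metric. We prove that over every finite field there is a linear code of dimension $(k-r)(m-r)$ and covering radius $r$ whenever $r\le k/3-\sqrt k$. This dimension is the exact minimum for $q\ge3$, and is within one of the minimum for $q=2$. For $r\le k/6$ we give explicit codes, together with a polynomial-time covering algorithm. We also classify the codes of covering radius $k-1$ and size $q^{m-k+1}$, and deduce that the formula does not extend to all radii.
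\end{abstract}

\section*{Introduction}

A rank-metric code is a set of $k\times m$ matrices over $\F_q$, with $k\le m$, where the distance between two matrices is the rank of their difference. The packing problem for these codes has a complete answer. Delsarte \cite{D78} and Gabidulin \cite{G85} constructed, for all parameters, linear codes of the largest possible size for their minimum distance. These are the \emph{maximum rank distance} (MRD) codes.

The \emph{covering problem} is much less well understood. It asks for the least size $K_q(k,m,r)$ of a code of covering radius at most $r$, and for the least dimension $\ell_q(k,m,r)$ of a linear code with this property. The sphere-covering bound gives $\ell_q(k,m,r)\ge(k-r)(m-r)$ for $q\ge3$, and one less for $q=2$. Gadouleau and Yan \cite{GY08} determined the asymptotic rate of covering codes. They also showed that for $m\ge k+r$ an MRD code padded with zero columns has dimension $(k-r)(m-r)$ and covering radius $r$. Their construction does not reach this dimension for square or nearly square matrices, and we know of no earlier infinite family of square matrix codes that does. Greedy and random arguments lose a factor of order $rm\log q$ in the size, or, for linear codes over a fixed field, an additive term of order $\log m$ in the dimension (see \cite{GY08,GY09}, and \cite{CHLL} for the methods). Finding tighter non-asymptotic bounds is listed as an open problem in \cite[Section 2.6]{survey}. Upper bounds on the covering radius of a given matrix code were obtained by Byrne and Ravagnani \cite{BR17}, who also studied random codes \cite{BR20}. Codes that are linear over $\F_{q^m}$ are treated geometrically in \cite{BBB23,MNV26}.

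In this paper we solve the linear covering problem exactly for all radii up to about one third of $k$. We prove that
\begin{equation}\label{main}
\ell_q(k,m,r)=(k-r)(m-r)\qquad\text{for all } q\ge3,\quad m\ge k,\quad 1\le r\le\max\{k/6,\ k/3-\sqrt k\}.
\end{equation}
The codes exist for $q=2$ as well, where they are within one dimension of optimal. For example, if $q\ge3$, the least covering radius of a $d$-dimensional code of $n\times n$ matrices is exactly $n-\lfloor\sqrt d\rfloor$ at every fixed rate above $4/9$, once $n$ is large. Some restriction on $r$ is needed: we show that the formula fails when $r=k-1$ and $m\le2r$. We do not determine $\ell_q(k,m,r)$ for the remaining radii.

The codes are assembled from three Gabidulin codes. Two of them occupy the top rows. They are coupled by a linear map, which leaves the dimension unchanged but lets us steer the error in the degenerate cases. The third occupies the bottom rows. The starting point is the padding construction of \cite{GY08}. Our explicit coupling makes a coefficient of high degree depend on one of lower degree, an idea that comes from twisted Gabidulin codes \cite{S16,PRS17}.

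Section \ref{sec:pre} recalls the lower bound and the properties of Gabidulin codes that we need. In Section \ref{sec:length} we show how to add rows to a covering code without loss. Section \ref{sec:couple} introduces coupled codes and a criterion for their optimality. We verify the criterion for an explicit coupling in Section \ref{sec:explicit}, and for a random coupling in Section \ref{sec:random}. In Section \ref{sec:main} we prove (\ref{main}) and derive its consequences. Section \ref{sec:last} treats arbitrary codes of covering radius $k-1$.

\section{Preliminaries}\label{sec:pre}

In the sequel $q$ is a prime power and $k,m,r$ are integers with $1\le r<k\le m$. Vectors are rows. We identify a matrix $M\in\F_q^{h\times n}$ with the linear map $\F_q^h\to\F_q^n$, $w\mapsto wM$. Thus $\ker M$ is the left kernel of $M$, and $\rk(M)=h-\dim\ker M$.

\begin{definition}
A \textbf{code} is a non-empty subset $\mC\subseteq\ma$. It is \textbf{linear} if it is an $\F_q$-subspace. Its \textbf{covering radius} is
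$$\rho(\mC):=\max_{X\in\ma}\ \min_{M\in\mC}\ \rk(X-M).$$
We write $K_q(k,m,r)$ for the least cardinality of a code with $\rho(\mC)\le r$, and $\ell_q(k,m,r)$ for the least dimension of a linear code with $\rho(\mC)\le r$.
\end{definition}

Let $\kappa_q:=\prod_{i\ge1}(1-q^{-i})$. We have $\kappa_2>1/4$, and $\kappa_q>1/2$ for $q\ge3$. The number of $j$-dimensional subspaces of $\F_q^n$ satisfies
\begin{equation}\label{gauss}
\qbin{n}{j}=\prod_{i=0}^{j-1}\frac{q^{n-i}-1}{q^{j-i}-1}<\kappa_q^{-1}q^{j(n-j)}.
\end{equation}
The next bound is well known; see \cite{GY08,BBB23}. It is also valid for $r=0$.

\begin{lemma}[sphere-covering bound]\label{sphere}
We have $K_q(k,m,r)>\kappa_q\,q^{(k-r)(m-r)}$. Consequently $\ell_q(k,m,r)\ge(k-r)(m-r)-1$. If $q\ge3$ or $r=1$, then $\ell_q(k,m,r)\ge(k-r)(m-r)$.
\end{lemma}

\begin{proof}
The columns of a matrix of rank at most $r$ lie in some $r$-dimensional space. By (\ref{gauss}), a ball of radius $r$ therefore has fewer than $\kappa_q^{-1}q^{r(k+m-r)}$ elements. Since $km-r(k+m-r)=(k-r)(m-r)$, this gives the first inequality. The bounds on $\ell_q$ follow from the estimates on $\kappa_q$, except when $q=2$ and $r=1$. In that case a ball has $1+(2^k-1)(2^m-1)<2^{k+m}$ elements, so the dimension exceeds $km-k-m$.
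\end{proof}

\begin{definition}[see \cite{D78,G85}]\label{gab}
Let $1\le c\le h\le n$. Identify $\F_q^n$ with $\F_{q^n}$, and fix an injective $\F_q$-linear map $g:\F_q^h\to\F_{q^n}$. The \textbf{Gabidulin code} $\mG(h,n,c)\subseteq\F_q^{h\times n}$ consists of the maps
$$w\mapsto\sum_{j=0}^{c-1}\alpha_j\,g(w)^{q^j},\qquad\alpha_0,\dots,\alpha_{c-1}\in\F_{q^n}.$$
\end{definition}

\begin{lemma}\label{interp}
The code $\mG=\mG(h,n,c)$ is linear of dimension $cn$. Moreover, the following hold.
\begin{enumerate}
\item If $W\subseteq\F_q^h$ is a subspace of dimension $c$, then every linear map $W\to\F_q^n$ is the restriction of exactly one element of $\mG$.
\item If $h=n$ and $R\subseteq\F_q^n$ is a subspace of dimension $n-c$, then for every $Y\in\F_q^{n\times n}$ there exists $G\in\mG$ such that all rows of $Y-G$ lie in $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-zero polynomial $\sum_{j<c}\alpha_jx^{q^j}$ has at most $q^{c-1}$ roots. The corresponding matrix thus has kernel of dimension less than $c$, and rank greater than $h-c$. This gives $\dim(\mG)=cn$. It also shows that restriction to $W$ is injective on $\mG$, and that for $h=n$ no non-zero element of $\mG$ has all its rows in $R$. Both properties now follow by comparing dimensions.
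\end{proof}

\begin{proposition}[see \cite{GY08}]\label{pad}
If $m\ge k+r$, then the code $\{[\,0\mid G\,]:G\in\mG(k,m-r,k-r)\}\subseteq\ma$ has dimension $(k-r)(m-r)$ and covering radius at most $r$.
\end{proposition}

\begin{proof}
Write $X=[X_0\mid X_1]$, where $X_0$ has $r$ columns. Choose $W\subseteq\ker X_0$ of dimension $k-r$, and let $G$ agree with $X_1$ on $W$. Then $X-[\,0\mid G\,]$ vanishes on $W$, so its rank is at most $r$.
\end{proof}

\section{Lengthening a covering code}\label{sec:length}

In this section we show that $t$ rows can be added to a code of covering radius $r$ at a cost of $t(m-r)$ dimensions, which is the increase in $(k-r)(m-r)$. This is possible provided that the errors can be chosen so that their rank is already attained on the first $t$ columns.

\begin{definition}
Let $r<t\le m$. A matrix with $m$ columns is \textbf{$t$-aligned} if all its columns lie in the span of the first $t$. A linear code $\mT\subseteq\F_q^{h\times m}$ is an \textbf{$(r,t)$-covering} if every coset of $\mT$ contains a $t$-aligned matrix of rank at most $r$.
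\end{definition}

\begin{proposition}[lengthening]\label{length}
Let $\mT\subseteq\F_q^{h\times m}$ be an $(r,t)$-covering. Let $\mC\subseteq\F_q^{(h+t)\times m}$ consist of the matrices whose first $h$ rows form an element of $\mT$, and whose last $t$ rows have the form
$$[\,G\mid N\,],\qquad G\in\mG(t,t,t-r),\quad N\in\F_q^{t\times(m-t)}.$$
Then $\mC$ is linear of dimension $\dim(\mT)+t(m-r)$, and $\rho(\mC)\le r$.
\end{proposition}

\begin{proof}
The dimension is $\dim(\mT)+t(t-r)+t(m-t)$, as stated. Let $X$ be a matrix with first $h$ rows $X'$ and last $t$ rows $[Y\mid Y']$, where $Y$ is square. By assumption there exists $T\in\mT$ such that
$$X'-T=E\,[\,I_t\mid Q\,]$$
for some $E\in\F_q^{h\times t}$ of rank at most $r$ and some $Q\in\F_q^{t\times(m-t)}$. Let $R\subseteq\F_q^t$ be an $r$-dimensional space containing the rows of $E$. By Lemma \ref{interp} there exists $G\in\mG(t,t,t-r)$ such that the rows of $Y-G$ lie in $R$. Put $N:=Y'-(Y-G)Q$, and let $M\in\mC$ be the codeword given by $T$, $G$ and $N$. Then
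$$X-M=\begin{bmatrix}E\\Y-G\end{bmatrix}[\,I_t\mid Q\,].$$
All rows of the first factor lie in $R$. Hence $\rk(X-M)\le r$.
\end{proof}

The following example shows the mechanism behind our constructions. For most matrices the error is forced, and it is automatically aligned. For the others there are several errors to choose from.

\begin{example}\label{four}
Write $\F_{q^3}=\F_q(\theta)$, identify $\F_q^4$ with $\F_q\times\F_{q^3}$, and let $\mT\subseteq\F_q^{2\times4}$ consist of the matrices with rows $(0,\alpha)$ and $(0,\alpha\theta)$, for $\alpha\in\F_{q^3}$. We claim that $\mT$ is a $(1,2)$-covering.

Suppose that the first column of $X$ is non-zero, and let $w\ne0$ annihilate it. There exists $T\in\mT$ with $w(X-T)=0$. Then $X-T$ has rank $1$ and a non-zero first column, so it is $2$-aligned.

Now suppose that $X\notin\mT$ has rows $(0,x_1)$ and $(0,x_2)$, and put $\sigma:=x_2-\theta x_1\ne0$. For every non-zero $(u_1,u_2)\in\F_q^2$, the coset of $X$ contains the rank-one matrix with rows $(0,u_1y)$ and $(0,u_2y)$, where $y=\sigma/(u_2-\theta u_1)$. The values $\sigma$, $-\sigma/\theta$ and $\sigma/(1-\theta)$ of $y$ are linearly independent over $\F_q$. One of them has a non-zero first coordinate, and the corresponding matrix is $2$-aligned.

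Proposition \ref{length} and Lemma \ref{sphere} now give $\ell_q(4,4,1)=9$ for every $q$.
\end{example}

\section{Coupled Gabidulin codes}\label{sec:couple}

In this section we define the codes to which Proposition \ref{length} will be applied. The following notation is in force until the end of Section \ref{sec:random}.

\begin{notation}\label{not}
Let $c$ be a positive integer with $k\ge3r+2c$. We set
$$h:=r+c,\qquad t:=k-h,\qquad b_1:=t-r,\qquad b_2:=m-t.$$
Then $b_1\ge h$ by assumption, $b_2\ge h$ because $m\ge k$, and $r+b_1+b_2=m$. For $i=1,2$ we let $\mG_i:=\mG(h,b_i,c)$, defined by means of an injection $g_i:\F_q^h\to\F_{q^{b_i}}$. A matrix $X\in\F_q^{h\times m}$ is written as $[X_0\mid X_1\mid X_2]$, with blocks of $r$, $b_1$ and $b_2$ columns. The first two blocks together make up the first $t$ columns.
\end{notation}

\begin{definition}
A \textbf{coupling} is an $\F_q$-linear map $\Psi:\mG_2\to\F_q^{h\times b_1}$. The associated \textbf{coupled code} is
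$$\mT_\Psi:=\{\,[\,0\mid B+\Psi(A)\mid A\,]\ :\ A\in\mG_2,\ B\in\mG_1\,\}\subseteq\F_q^{h\times m}.$$
\end{definition}

Whatever the coupling, $\mT_\Psi$ is linear of dimension $c(b_1+b_2)=c(m-r)$.

Let $X\in\F_q^{h\times m}$ and $U:=\ker X_0$. We have $\dim(U)=c+s$ for some $0\le s\le r$. Let $W\subseteq U$ be a subspace of dimension $c$. By Lemma \ref{interp} there is a unique $A_W\in\mG_2$ that agrees with $X_2$ on $W$, and then a unique $B_W\in\mG_1$ that agrees with $X_1-\Psi(A_W)$ on $W$. We set
$$E_1^W:=X_1-\Psi(A_W)-B_W,\qquad E_2^W:=X_2-A_W,\qquad E^W:=[\,X_0\mid E_1^W\mid E_2^W\,].$$
Thus $E^W$ is the unique element of $X+\mT_\Psi$ that vanishes on $W$. In particular, it depends only on $W$ and on the coset of $X$.

\begin{definition}
A $c$-dimensional subspace $W\subseteq U$ is \textbf{good} for $X$ if $U\cap\ker E_1^W\subseteq\ker E_2^W$. Otherwise it is \textbf{bad}.
\end{definition}

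If $s=0$, then $W=U$ is good. The coupling is only needed when $s\ge1$.

\begin{proposition}\label{crit}
If $W$ is good for $X$, then $E^W$ is $t$-aligned and has rank at most $r$. Consequently, if every $X\in\F_q^{h\times m}$ has a good subspace, then the lengthening of $\mT_\Psi$ is a linear code in $\ma$ of dimension $(k-r)(m-r)$ and covering radius at most $r$.
\end{proposition}

\begin{proof}
Since $E^W$ vanishes on $W$, its rank is at most $h-c=r$. The matrix formed by its first $t$ columns has kernel $U\cap\ker E_1^W$. If $W$ is good, this is also the kernel of $E^W$. The two matrices then have the same rank, so $E^W$ is $t$-aligned. The second statement follows from Proposition \ref{length}, because $h+t=k$ and $c+t=k-r$.
\end{proof}

\section{An explicit coupling}\label{sec:explicit}

Throughout this section we assume that $m+5r\le2k$, and we take $c:=r$. Then $k\ge5r$, so Notation \ref{not} applies, and
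$$b_1=k-3r\ \ge\ m-k+2r=b_2.$$
Fix an injective $\F_q$-linear map $\iota:\F_{q^{b_2}}\to\F_{q^{b_1}}$. For $A\in\mG_2$ with coefficients $\alpha_0,\dots,\alpha_{c-1}$ as in Definition \ref{gab}, let
\begin{equation}\label{psi}
\Psi(A):\ w\mapsto\iota(\alpha_{c-1})\,g_1(w)^{q^c}.
\end{equation}

Fix $X\in\F_q^{h\times m}$. We say that a $(c+1)$-dimensional subspace $Z\subseteq U$ is a \textbf{witness} for a $c$-dimensional subspace $W\subseteq Z$ if $E_1^W$ vanishes on $Z$ and $E_2^W$ does not. Every bad $W$ has a witness, namely $W+\langle w\rangle$ for any $w\in U$ with $wE_1^W=0$ and $wE_2^W\ne0$.

\begin{lemma}\label{witness}
For the coupling (\ref{psi}), each $Z$ is a witness for at most one $W$.
\end{lemma}

\begin{proof}
Suppose that $Z$ is a witness for $W$ and for $W'\ne W$, and put $A:=A_W-A_{W'}\in\mG_2$. If $A=0$, then $E_2^W=E_2^{W'}$ vanishes on $W+W'=Z$, contrary to the definition of a witness. Hence $A\ne0$.

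Both $A_W$ and $A_{W'}$ agree with $X_2$ on $W\cap W'$, which has dimension $c-1$. The non-zero polynomial defining $A$ thus has at least $q^{c-1}$ roots, and so its coefficient $\alpha_{c-1}$ is non-zero. By (\ref{psi}), the map
$$E_1^{W'}-E_1^W=\Psi(A)+B_W-B_{W'}$$
is then given by a polynomial in $g_1(w)$ of degree exactly $q^c$. But this map vanishes on $Z$, which gives $q^{c+1}$ roots. This is a contradiction.
\end{proof}

\begin{theorem}[explicit construction]\label{explicit}
Let $m+5r\le2k$, let $c=r$, and let $\Psi$ be the coupling (\ref{psi}). For every $X\in\F_q^{h\times m}$, the proportion of $c$-dimensional subspaces of $U$ that are bad is less than $1/q$. In particular, every $X$ has a good subspace.
\end{theorem}

\begin{proof}
We may assume $s\ge1$. By Lemma \ref{witness}, the number of bad subspaces is at most the number of $(c+1)$-dimensional subspaces of $U$, which is
$$\qbin{c+s}{c+1}=\frac{q^s-1}{q^{c+1}-1}\,\qbin{c+s}{c}.$$
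Since $s\le r=c$, the fraction on the right is less than $1/q$.
\end{proof}

\section{A random coupling}\label{sec:random}

The previous argument needs $c\ge r$. In this section we show that a random coupling works with $c$ of order $\sqrt k$, which brings the covering radius close to $k/3$. The point is that different subspaces $W$ give many linearly independent matrices $A_W$, on which a random coupling takes independent values. We first count these matrices.

\begin{lemma}\label{span}
Assume $c\ge6$. Let $U\subseteq\F_q^h$ be a subspace of dimension $c+s$, with $s\ge1$, and let $x:U\to\F_q^{b_2}$ be a linear map that is not the restriction of an element of $\mG_2$. For each $c$-dimensional $W\subseteq U$, let $A_W\in\mG_2$ agree with $x$ on $W$. Then the matrices $A_W$ span a space of dimension at least $\max\{c+s,\ cs/2\}$.
\end{lemma}

\begin{proof}
Let $L$ be the number of distinct matrices $A_W$, and let $N$ be the dimension of their span. Then $q^N\ge L$. For $A\in\mG_2$, let $U_A$ be the subspace of $U$ on which $A$ agrees with $x$, and let $j(A)$ be its codimension in $U$. By hypothesis $j(A)\ge1$. Moreover, $A_W=A$ if and only if $W\subseteq U_A$.

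If $s=1$, each $U_A$ contains at most one $W$. Hence $L=\qbin{c+1}{c}>q^c$ and $N\ge c+1$, as required.

Now let $s\ge2$. A subspace of codimension $j$, with $1\le j\le s$, contains a proportion
$$\prod_{i=0}^{c-1}\frac{q^{c+s-j-i}-1}{q^{c+s-i}-1}<q^{-cj}$$
of the $c$-dimensional subspaces of $U$. If $A\ne A'$, then $\dim(U_A\cap U_{A'})<c$ by Lemma \ref{interp}, and so $j(A)+j(A')\ge s+1$. Thus $j(A)\ge(s+1)/2$ with at most one exception. Every $W$ lies in $U_{A_W}$, and therefore
$$1<q^{-c}+L\,q^{-c(s+1)/2}.$$
Since $1-q^{-c}\ge q^{-1}$, we obtain $N>c(s+1)/2-1$. This number is at least $cs/2$. It is also at least $c+s$, because $c(s-1)/2\ge3(s-1)\ge s+1$.
\end{proof}

\begin{theorem}[random construction]\label{random}
Let $k\ge36$, $r\le k/3-\sqrt k$ and $m<k+r$, and take $c:=\lfloor(k-3r)/2\rfloor$. Let $\Psi$ be a uniformly random coupling. With probability greater than $2/3$, every $X\in\F_q^{h\times m}$ has a good subspace.
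\end{theorem}

\begin{proof}
Put $b:=m-r=b_1+b_2$ and $e:=b_1-r=\lceil(k-3r)/2\rceil$. Since $k-3r\ge3\sqrt k\ge18$, we have $c\ge9$. Using $k\ge36$ and $b\le k-1$ we also find
\begin{equation}\label{ce}
ce\ \ge\ \frac{(k-3r)^2-1}{4}\ \ge\ \frac{9k-1}{4}\ \ge\ 2k+6\ \ge\ 2(b+4).
\end{equation}

We first reduce the number of cases to be considered. Whether $W$ is good for $X$ depends only on $\Psi$, on $W$, on $U=\ker X_0$, and on the restrictions $x_1,x_2$ of $X_1,X_2$ to $U$. For each $U$ of dimension at least $c$, fix a $c$-dimensional subspace $W_U\subseteq U$. Replacing $X$ by $E^{W_U}$ changes neither $U$ nor the set of good subspaces. It therefore suffices to consider triples $(U,x_1,x_2)$ in which $x_1$ and $x_2$ vanish on $W_U$. This set of triples does not depend on $\Psi$. By (\ref{gauss}), the number of such triples with $\dim(U)=c+s$ is
\begin{equation}\label{cases}
\qbin{h}{c+s}\,q^{sb}<4\,q^{(c+s)(r-s)+sb}.
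\end{equation}

Fix one of these triples. If $x_2=0$, then $E_2^W$ vanishes on $U$ for all $W$, and every $W$ is good. Assume $x_2\ne0$, so that $s\ge1$. The only element of $\mG_2$ that vanishes on $W_U$ is zero, so $x_2$ is not the restriction of an element of $\mG_2$. By Lemma \ref{span} we can choose $W_1,\dots,W_N$, with
$$N\ge\max\{c+s,\ cs/2\},$$
such that $A_{W_1},\dots,A_{W_N}$ are linearly independent. This choice does not depend on $\Psi$. Hence the matrices $\Psi(A_{W_i})$ are independent and uniformly distributed in $\F_q^{h\times b_1}$.

For a linear map $y:U\to\F_q^{b_1}$, let $P_i(y)$ be obtained by subtracting from $y$ the element of $\mG_1$ that agrees with it on $W_i$. Then $P_i$ is a linear projection onto the space of maps that vanish on $W_i$. On $U$ we have
$$E_1^{W_i}=P_i\bigl(x_1-\Psi(A_{W_i})\bigr).$$
It follows that the induced maps $U/W_i\to\F_q^{b_1}$, for $1\le i\le N$, are independent and uniformly distributed. If the $i$-th map is injective, then $U\cap\ker E_1^{W_i}=W_i\subseteq\ker E_2^{W_i}$, and $W_i$ is good. As $\dim(U/W_i)=s$, the map fails to be injective with probability less than $q^{s-b_1}$. So the probability that the triple has no good subspace is at most $q^{-N(b_1-s)}$. By (\ref{ce}),
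$$N(b_1-s)=N(r-s)+Ne\ \ge\ (c+s)(r-s)+\frac{ces}{2}\ \ge\ (c+s)(r-s)+s(b+4).$$
Together with (\ref{cases}), this shows that the probability that some triple has no good subspace is at most
$$\sum_{s=1}^r4\,q^{-4s}<\frac4{15}<\frac13.\qedhere$$
\end{proof}

\section{The least dimension of a covering code}\label{sec:main}

We now combine the constructions and state our main result.

\begin{theorem}\label{thm:main}
Suppose that $r\le k/3-\sqrt k$, or $r\le k/6$, or $m+5r\le2k$. Then for every prime power $q$ there is a linear code $\mC\subseteq\ma$ with
$$\dim(\mC)=(k-r)(m-r)\qquad\text{and}\qquad\rho(\mC)=r.$$
In particular, if $q\ge3$ or $r=1$, then $\ell_q(k,m,r)=(k-r)(m-r)$. In the remaining case $\ell_2(k,m,r)$ is equal to $(k-r)(m-r)$ or to $(k-r)(m-r)-1$.
\end{theorem}

\begin{proof}
We first find a code of the stated dimension with $\rho(\mC)\le r$. If $m\ge k+r$, we use Proposition \ref{pad}. Assume $m<k+r$. If $m+5r\le2k$, we use Theorem \ref{explicit} and Proposition \ref{crit}. This includes the case $r\le k/6$, since then $m+5r<k+6r\le2k$. We are left with $k/6<r\le k/3-\sqrt k$. These inequalities force $k>36$, and we use Theorem \ref{random} and Proposition \ref{crit}.

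By Lemma \ref{sphere}, a linear code of covering radius at most $r-1$ has dimension at least
$$(k-r+1)(m-r+1)-1>(k-r)(m-r).$$
Hence $\rho(\mC)=r$. The values of $\ell_q(k,m,r)$ follow from the same lemma.
\end{proof}

The theorem can also be read as giving the best covering radius for a prescribed dimension. We state this for square matrices.

\begin{corollary}\label{square}
Let $q\ge3$ and $(2n/3+\sqrt n+1)^2\le d<n^2$. The least covering radius of a $d$-dimensional linear code in $\F_q^{n\times n}$ is $n-\lfloor\sqrt d\rfloor$.
\end{corollary}

\begin{proof}
Let $r:=n-\lfloor\sqrt d\rfloor$. Then $1\le r\le n/3-\sqrt n$ and $(n-r)^2\le d<(n-r+1)^2$. Any $d$-dimensional code containing the code of Theorem \ref{thm:main} has covering radius at most $r$. Lemma \ref{sphere} excludes a smaller radius.
\end{proof}

Since $K_q(k,m,r)\le q^{\ell_q(k,m,r)}$, non-linear codes can improve on our codes only by a small factor.

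\begin{corollary}
Under the hypotheses of Theorem \ref{thm:main} we have
$$\kappa_q\,q^{(k-r)(m-r)}<K_q(k,m,r)\le q^{(k-r)(m-r)}.$$
The ratio of the two bounds is less than $3.47$ for every $q$, and tends to $1$ as $q\to\infty$.
\end{corollary}

The explicit codes also come with an efficient way of finding a nearby codeword. We assume that the extension fields used in their definition are given.

\begin{corollary}
Let $r\le k/6$ or $m+5r\le2k$, and let $\mC$ be the explicit code in the proof of Theorem \ref{thm:main}. There is a randomized algorithm that, given any $X\in\ma$, returns $M\in\mC$ with $\rk(X-M)\le r$. Its expected number of operations in $\F_q$ is polynomial in $m$.
\end{corollary}

\begin{proof}
For $m\ge k+r$ we follow the proof of Proposition \ref{pad}. Otherwise, we compute $U$ from the first $h$ rows of $X$ and sample $c$-dimensional subspaces $W\subseteq U$ uniformly until a good one is found. By Theorem \ref{explicit}, the expected number of trials is less than $2$. We then follow the proof of Proposition \ref{length}. Each step amounts to solving linear systems over $\F_q$ of polynomial size.
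\end{proof}

\begin{remark}
The dual distance bound of \cite{BR17} states that $\rho(\mC)\le k-d(\mC^\perp)+1$, where $d(\mC^\perp)$ is the minimum distance of the dual code. By the Singleton-like bound \cite{D78}, the right-hand side is at least $k-\dim(\mC)/m$. For the $n\times n$ codes of Theorem \ref{thm:main} this quantity is $2r-r^2/n$, so their covering radius is well below what that bound can certify.
\end{remark}

\begin{example}
Theorem \ref{thm:main} and Example \ref{four} give $\ell_q(n,n,1)=(n-1)^2$ for every $q$ and every $n\ge4$. For $n=4,5,6,7$, the upper bounds on $K_2(n,n,1)$ in \cite[Table I]{GY09} are $722$, $2^{17}$, $2^{26}$ and $2^{37}$. They improve to $512$, $2^{16}$, $2^{25}$ and $2^{36}$.
\end{example}

\section{Codes of covering radius $k-1$}\label{sec:last}

In this section we let $r=k-1$, and consider codes that need not be linear. We determine exactly when a code of size $q^{(k-r)(m-r)}=q^{m-k+1}$ can have covering radius $r$. This shows that Theorem \ref{thm:main} cannot hold for all radii.

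For $\mC\subseteq\ma$ and $w\in\F_q^k$ we write $w\mC:=\{wM:M\in\mC\}$. We start with a greedy extension lemma.

\begin{lemma}\label{greedy}
Let $\mC\subseteq\ma$ be a code with $|\mC|\le q^{m-k+1}$. Let $H\subseteq\F_q^k$ be a hyperplane, let $w\in H$ be non-zero, and let $x\in\F_q^m\setminus w\mC$. There is a linear map $\xi:H\to\F_q^m$ such that $\xi(w)=x$ and $\xi-M$ is injective on $H$ for all $M\in\mC$.
\end{lemma}

\begin{proof}
The injectivity condition holds on $\langle w\rangle$. Suppose that $\xi$ has been defined on a subspace $H'\subsetneq H$, and let $v\in H\setminus H'$. Injectivity extends to $H'+\langle v\rangle$ provided that $\xi(v)$ avoids the sets $vM+(\xi-M)(H')$, for $M\in\mC$. Their union has at most $q^{m-k+1}q^{k-2}<q^m$ elements, so a suitable value exists.
\end{proof}

Since $k\ge2$, a vector $x\notin w\mC$ always exists. Every hyperplane $H$ therefore carries a map $\xi$ with the stated injectivity property. We call such a map \textbf{admissible}.

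\begin{theorem}\label{last}
Let $\mC\subseteq\ma$ be a code with $\rho(\mC)\le k-1$, and let $b:=m-k+1$. Then $|\mC|\ge q^b$. If equality holds and $0\in\mC$, then the rows of all codewords lie in one $b$-dimensional subspace of $\F_q^m$, and any two distinct codewords are at distance $k$. Consequently,
$$K_q(k,m,k-1)=q^{m-k+1}\quad\text{if and only if}\quad m\ge2k-1.$$
\end{theorem}

\begin{proof}
Assume $|\mC|\le q^b$. Let $\xi$ be admissible on a hyperplane $H$, and let $v\notin H$. A matrix $X$ extending $\xi$ is determined by the vector $vX$, which can be chosen freely. For $M\in\mC$ we have $\rk(X-M)\le k-1$ if and only if
$$vX\in vM+(\xi-M)(H).$$
These $|\mC|$ sets have $q^{k-1}$ elements each, and they cover $\F_q^m$. Hence $|\mC|=q^b$ and the sets are disjoint. This proves the lower bound, and also the following property:
\begin{equation}\label{unique}
\text{if $X$ extends an admissible map, then $\rk(X-M)\le k-1$ for exactly one $M\in\mC$.}
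\end{equation}

We next show that $M\mapsto wM$ is injective on $\mC$ for each $w\ne0$. Suppose that $wM=wM'$. Choose an admissible map on a hyperplane not containing $w$, and extend it to a matrix $X$ with $wX=wM$. Both $X-M$ and $X-M'$ vanish at $w$, so $M=M'$ by (\ref{unique}). Thus $|w\mC|=q^b$, and distinct codewords are at distance $k$.

We now claim that for linearly independent $w$ and $w'$ we have
\begin{equation}\label{sum}
w\mC+w'\mC\subseteq(w+w')\mC.
\end{equation}
Suppose that $x:=wM+w'M'\notin(w+w')\mC$ for some $M,M'\in\mC$. Then $M\ne M'$. Choose a hyperplane $H$ that contains $w+w'$ but not $w$. By Lemma \ref{greedy} there is an admissible map on $H$ that sends $w+w'$ to $x$. Extend it to a matrix $X$ with $wX=wM$. Then $w'X=w'M'$, which contradicts (\ref{unique}).

Assume $0\in\mC$. By (\ref{sum}) we have $w\mC\subseteq(w+w')\mC$, and equality holds since both sets have $q^b$ elements. Hence $w\mC=w''\mC$ whenever $w$ and $w''$ are linearly independent. As $k\ge2$, the set $V:=w\mC$ is therefore the same for all $w\ne0$. It is closed under addition by (\ref{sum}), and under non-zero scalars because $\lambda V=(\lambda w)\mC$. So $V$ is a subspace of dimension $b$, and it contains the rows of every codeword.

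Finally, the difference of two distinct codewords has rank $k$ and has its rows in $V$. Hence $b\ge k$, that is, $m\ge2k-1$. Every code has a translate containing $0$, so this condition is necessary for equality. It is sufficient by Proposition \ref{pad}.
\end{proof}

Conversely, let $\mC$ consist of $q^b$ matrices at mutual distance $k$ with rows in a $b$-dimensional space $V$. Then $w\mC=V$ for all $w\ne0$, and every $X\in\ma$ satisfies $wX\in V$ for some $w\ne0$. Hence $\rho(\mC)\le k-1$. The codes attaining the bound are thus exactly the MRD codes of minimum distance $k$ in $\F_q^{k\times b}$, padded with zero columns, up to translation and change of basis in $\F_q^m$.

\begin{corollary}
If $r=k-1$ and $m\le2r$, then $\ell_q(k,m,r)>(k-r)(m-r)$ for every $q$. In particular, Theorem \ref{thm:main} does not extend to $n\times n$ matrices and radius $n-1$, for any $n\ge2$.
\end{corollary}

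\begin{example}
Theorem \ref{last} determines eight values that are left open in \cite[Table I]{GY09}. They are $K_2(2,m,1)=2^{m-1}$ for $4\le m\le7$, $K_2(3,m,2)=2^{m-2}$ for $5\le m\le7$, and $K_2(4,7,3)=16$.
\end{example}

\end{document}
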